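\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cU{\mathcal U}
\def\F{\mathbb F}
\def\const{\mathsf c}
\def\CSP{\mathsf{CSP}}
\def\hom{\mathsf{hom}}
\def\inj{\mathsf{inj}}
\def\Aut{\mathsf{Aut}}
\def\Sol{\mathsf{Sol}}
\def\supp{\mathsf{supp}}
\def\modp{$\#_p$P}
\newcommand{\claim}[1]{\par\smallskip\noindent{\sc Claim #1.} }

\begin{document}
\title{Counting homomorphisms modulo a prime number:\\ from graphs to relational structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bulatov and Kazeminia proved that counting homomorphisms to a graph modulo a prime $p$ is hard whenever exact counting is, once the automorphisms of order $p$ have been removed. In a graph reduced in this way fewer than $p$ vertices share a neighbourhood. We show that a bound of this kind is all that a dichotomy needs. We assign to every relational structure a number $b$, its breadth. For a digraph it is the largest number of vertices with the same nonempty in- or out-neighbourhood. For every prime $p$ and every reduced structure with $b<p$, of any size and signature, modular counting is either polynomial time solvable or \modp-complete, and the criterion is decidable. We then ask when this criterion is the one for exact counting, as it is for graphs. It is whenever $b^6<p$, and the exponent cannot be lowered below $2$. For list homomorphisms the two criteria agree on all structures exactly when $p\ge7$. This gives an explicit classification of counting list homomorphisms modulo every integer.
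\end{abstract}

\section{Introduction}

This paper is about counting homomorphisms to a fixed relational structure modulo a prime number. The complexity of exact counting was determined first for graphs \cite{DG} and later for all finite structures \cite{Bul,DR}. For modular counting the first step was completed by Bulatov and Kazeminia \cite{BK22}. We extend their dichotomy to a class of relational structures that contains all graphs, and we study how far their criterion extends with it.

\paragraph{Homomorphisms and the Constraint Satisfaction Problem}
All structures and signatures are finite, and the base set of a structure $\cH$ is denoted by $H$. A \emph{homomorphism} from $\cG$ to a structure $\cH$ of the same signature is a map $G\to H$ that sends every tuple of every relation into the corresponding relation. The number of homomorphisms is $\hom(\cG,\cH)$, and $\#\CSP(\cH)$ is the problem of computing it for a given $\cG$. If the structures carry tuples of distinguished vertices, then homomorphisms and automorphisms must respect them.

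By $\cH^\const$ we denote the expansion of $\cH$ by all the \emph{constant relations} $\{a\}$, $a\in H$. A structure is \emph{conservative} if every subset of $H$ is one of its relations. Homomorphisms to such structures are list homomorphisms. An operation \emph{preserves} a relation if the relation is closed under its coordinatewise application, and a \emph{polymorphism} of $\cH$ is an operation that preserves all relations of $\cH$. A ternary operation $m$ is \emph{Mal'tsev} if $m(a,b,b)=m(b,b,a)=a$. It is a \emph{minority} operation if also $m(b,a,b)=a$.

\paragraph{Modular counting}
For an integer $q\ge2$ the problem $\#_q\CSP(\cH)$ asks for $\hom(\cG,\cH)$ modulo $q$. For a prime $p$ it belongs to \modp, the class of problems of counting accepting paths modulo $p$ \cite{Fab}. Hardness refers to polynomial time Turing reductions.

A structure is \emph{$p$-rigid} if it has no automorphism of order $p$. Restricting $\cH$ to the fixed points of such an automorphism changes no homomorphism count modulo $p$. Repeating this step leads to a $p$-rigid structure $\cH^{*p}$, which is unique up to isomorphism \cite{FJ,BK22}. So if $\#\CSP(\cH^{*p})$ is solvable in polynomial time, then $\#_p\CSP(\cH)$ is too.

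\paragraph{The existing results}
Faben and Jerrum \cite{FJ} conjectured that for graphs there are no other easy cases; see also \cite{GLS}. This is the content of the following theorem.

\begin{theorem}[\cite{BK22}]\label{the:BK}
Let $H$ be a graph and $p$ a prime. If $\#\CSP(H^{*p})$ is solvable in polynomial time, then so is $\#_p\CSP(H)$. Otherwise $\#_p\CSP(H)$ is \modp-complete.
\end{theorem}

Beyond graphs, two-element structures were classified in \cite{Fab}, and with weights in \cite{GHLX}. Kazeminia and Bulatov \cite{KB25} showed that the criterion of Theorem~\ref{the:BK} fails for a digraph. They introduced a modular form of strong rectangularity and gave an algorithm for $p=2$ in the presence of a suitable Mal'tsev operation. The closest work to ours is \cite{BK26}, on 3-element and on conservative structures. It settles these classes for $p=2$ and obtains hardness conditions for odd $p$. Its classification for odd $p$ is incomplete, because partition functions over $\F_p$ arise.

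\paragraph{Our results}
Let $R$ be a relation of arity at least two and $i$ one of its positions. The bipartite graph $B_i(R)$ has an edge for every $t\in R$, joining the left vertex $t_i$ to the right vertex $(t_j)_{j\ne i}$, and it has no other vertices. Vertices on the same side are \emph{twins} if they have the same neighbourhood.
\begin{itemize}
\item The \emph{twin number} of $R$ is the largest size of a twin class in any $B_i(R)$.
\item The \emph{degree} of $R$ is the largest size of a set $\{t_j\mid t\in R,\ t_i=a\}$ with $i\ne j$.
\item The \emph{breadth} of $R$ is the smaller of these two numbers.
\end{itemize}
The breadth $b(\cH)$ is the least positive integer that bounds the breadth of all non-unary relations of $\cH$. Thus $b(\cH)\le|H|$ for nonempty $H$, but structures of breadth one can be arbitrarily large and dense.

We call $\cH$ \emph{$p$-tame} if every function expressed by a gadget has rectangular support modulo $p$. The precise definition is in Section~\ref{sec:outline}.

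\begin{theorem}\label{the:main}
Let $p$ be a prime and $\cH$ a relational structure with $b(\cH^{*p})<p$. If $\cH^{*p}$ is $p$-tame, then $\#_p\CSP(\cH)$ is solvable in polynomial time, and so is $\#_{p^k}\CSP(\cH^{*p})$ for every fixed $k$. Otherwise $\#_p\CSP(\cH)$ is \modp-complete. It is decidable which case occurs.
\end{theorem}

Every graph satisfies the hypothesis for every $p$, since $p$ twins of a graph can be permuted cyclically. Proposition~\ref{pro:twins} below shows that each component of a $p$-tame $p$-rigid graph is an isolated vertex, a complete bipartite graph, or a complete graph with all loops. So Theorem~\ref{the:main} contains Theorem~\ref{the:BK}, which our proof does not use.

The next two theorems concern the criterion of Theorem~\ref{the:BK} itself.

\begin{theorem}\label{the:large}
Let $b(\cH^{*p})^6<p$. If $\#\CSP(\cH^{*p})$ is solvable in polynomial time, then so is $\#_p\CSP(\cH)$. Otherwise $\#_p\CSP(\cH)$ is \modp-complete.

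On the other hand, for every prime $p$ there is a $p$-rigid structure of breadth less than $3\sqrt p+1$ for which exact counting is \#P-complete and counting modulo $p$ takes polynomial time.
\end{theorem}

In particular, the conclusion of Theorem~\ref{the:BK} holds for every structure $\cH$ and all primes $p>|H|^6$. For tournaments and partial orders, which have breadth one, it holds for all primes. For list homomorphisms we find the exceptional primes exactly.

\begin{theorem}\label{the:lists}
Let $\cH$ be conservative and $q\ge2$. Then $\#_q\CSP(\cH)$ is solvable in polynomial time if
\begin{itemize}
\item[(1)] $\#\CSP(\cH)$ is solvable in polynomial time, or
\item[(2)] $\cH$ has a Mal'tsev polymorphism and every prime factor of $q$ is $2$, $3$ or $5$.
\end{itemize}
Otherwise it is \modp-hard for some prime $p$ dividing $q$. Case (2) includes structures for which exact counting is \#P-complete.
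\end{theorem}

We do not classify $\#_p\CSP(\cH)$ for all structures. Example~\ref{exa:breadth-p} shows that tameness stops being the right criterion at breadth $p$. We also leave open the best exponent in Theorem~\ref{the:large}, which lies between $2$ and $6$.

\section{Outline of the proof}\label{sec:outline}

Fix a nonempty structure $\cH$ and a prime $p$. Variables such as $x$ and $y$ often stand for tuples.

\subsection{Definable functions}

A \emph{gadget} is a structure $\cG$ in the signature of $\cH^\const$, with a tuple $x$ of distinguished vertices, in which every connected component contains a \emph{pinned} vertex, that is, a member of a constant relation. The tuple $x$ may have repetitions. The gadget expresses the integer function
\[
f_\cG(a)=\hom((\cG,x),(\cH^\const,a)).
\]
A function $H^k\to\F_p$ is \emph{definable} if it is a scalar multiple of some $f_\cG$ modulo $p$. We identify relations with their indicator functions. For example, the set $\Sol(\cG)\subseteq H^G$ of all homomorphisms from a gadget to $\cH^\const$ is definable. For a function $\mu$ and a set $A$ we write $\mu(A)=\sum_{a\in A}\mu(a)$.

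Splitting the coordinates of a relation into two groups turns it into a bipartite graph. The relation is \emph{rectangular} if, for every split, each component of this graph is complete bipartite. The components $X\times Y$ are then called \emph{blocks}. A relation preserved by a Mal'tsev operation is rectangular.

The structure $\cH$ is \emph{$p$-tame} if all definable relations are rectangular. This is the strong $p$-rectangularity of \cite{KB25}, restricted to gadgets with a pin in every component. The restriction allows a bound on the degree to replace a bound on $|H|$. The empty structure counts as tame.

\subsection{Two properties}

Sums of positive integers cannot vanish, but sums modulo $p$ can. The following properties take the place of positivity.
\begin{itemize}
\item[(S)] For every definable relation $U$ and every partition $U=A\cup A'$ into nonempty sets, there is a definable $\mu$, supported in $U$, with $\mu(A)\ne0$ and $\mu(A')\ne0$.
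\item[(P)] Every projection of a definable relation is definable.
\end{itemize}

Theorem~\ref{the:main} follows from four statements. The first three are proved in Section~\ref{sec:hard}, and the last in Sections~\ref{sec:expand} and~\ref{sec:algorithm}.

\begin{proposition}\label{pro:hard}
If $\cH$ is $p$-rigid, satisfies (S), and is not $p$-tame, then $\#_p\CSP(\cH)$ is \modp-complete.
\end{proposition}

\begin{proposition}\label{pro:twins}
Let $\cH$ be $p$-rigid and $R$ one of its relations. Suppose that some $B_i(R)$ has a component that is not complete bipartite and has no twin class of size divisible by $p$. Then $\cH$ is not $p$-tame, and $\#_p\CSP(\cH)$ is \modp-complete.
\end{proposition}

\begin{proposition}\label{pro:degree}
If all non-unary relations of $\cH$ have degree less than $p$, then (S) and (P) hold.
\end{proposition}

\begin{proposition}\label{pro:easy}
If $\cH$ is $p$-tame and satisfies (S) and (P), then $\#_{p^k}\CSP(\cH)$ is solvable in polynomial time for every fixed $k$.
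\end{proposition}

\begin{proof}[Proof of Theorem~\ref{the:main}]
We may assume $\cH=\cH^{*p}$. If Proposition~\ref{pro:twins} applies, we are done. Otherwise, for every relation $R$ of twin number less than $p$, all components of all $B_i(R)$ are complete bipartite. Every neighbourhood is then a twin class, so the degree of $R$ is at most its twin number. Hence
\begin{equation}\label{eq:degree}
\text{all non-unary relations of $\cH$ have degree at most $b(\cH)$.}
\end{equation}
Now apply Propositions~\ref{pro:degree}, \ref{pro:hard} and~\ref{pro:easy}. Decidability is Lemma~\ref{lem:decide}.
\end{proof}

The main step towards Proposition~\ref{pro:easy} is to show that proportionality of the rows of a definable matrix is a definable relation. This also gives an identity of degree six that all definable functions satisfy. In Section~\ref{sec:large} we lift the identity to the integers when $p$ is large, and there it forces rank one. In Section~\ref{sec:lists} lists reduce every failure of rank one to the matrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$, which accounts for the primes $2,3,5$.

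\section{Properties of gadgets and M\"obius inversion}\label{sec:mobius}

\subsection{Operations on gadgets}

Gluing gadgets along distinguished vertices multiplies their functions. Definable functions are also closed under permuting, identifying and duplicating variables, substituting constants, and summing out variables. If $f$ is definable, then so are its support $f^{p-1}$ and its inverse on the support, $f^{2p-3}$. The neighbourhoods in a definable bipartite graph are definable. We use these facts without comment.

We need two known results.

\begin{theorem}[\cite{BK22}]\label{the:constants}
If $\cH$ is a $p$-rigid relational structure, then $\#_p\CSP(\cH^\const)$ reduces to $\#_p\CSP(\cH)$.
\end{theorem}

Thus, for $p$-rigid $\cH$, a reduction to $\#_p\CSP(\cH)$ may use any fixed definable functions as constraints.

\begin{theorem}[\cite{GLS}]\label{the:BIS}
Let $\alpha,\beta\in\F_p^*$. Given a bipartite graph with sides $V,W$, it is \modp-complete to compute $\sum_I\alpha^{|I\cap V|}\beta^{|I\cap W|}$, where $I$ ranges over the independent sets.
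\end{theorem}

\subsection{M\"obius inversion}

For a partition $\theta$ of $G$, the \emph{factor structure} $\cG/\theta$ is obtained by identifying the vertices in each class. A factor structure of a gadget is a gadget. Let $\inj$ count injective homomorphisms. Then
\begin{equation}\label{eq:mobius}
\hom(\cG,\cK)=\sum_\theta\inj(\cG/\theta,\cK),\qquad
\inj(\cG,\cK)=\sum_\theta w(\theta)\hom(\cG/\theta,\cK),
\end{equation}
where the integers $w(\theta)$ do not depend on $\cK$. The next lemma is the modular form of Lov\'asz's argument \cite{Lov}, as used in \cite{FJ,BK22}.

\begin{lemma}\label{lem:lovasz}
Let $\cK_1,\dots,\cK_s$, $s\ge1$, be pairwise non-isomorphic $p$-rigid structures of one signature with distinguished tuples of one length. Let $\lambda_1,\dots,\lambda_s\not\equiv0\pmod p$. Then some factor structure $\cG$ of some $\cK_j$ satisfies $\sum_i\lambda_i\hom(\cG,\cK_i)\not\equiv0\pmod p$.
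\end{lemma}

\begin{proof}
Choose $\cK_j$ with the largest total number of vertices and tuples. An injective homomorphism from $\cK_j$ to any $\cK_i$ is then an isomorphism. So
\[
\sum_i\lambda_i\inj(\cK_j,\cK_i)=\lambda_j|\Aut(\cK_j)|\not\equiv0\pmod p.
\]
Now use the second formula in \eqref{eq:mobius}.
\end{proof}

\begin{lemma}\label{lem:decide}
It is decidable whether $\cH$ is $p$-tame.
\end{lemma}

\begin{proof}
Tameness fails exactly when, for some $f=f_\cG$ and tuples $a,a',b,b'$,
\[
f(a,b)f(a,b')f(a',b)\bigl(1-f(a',b')^{p-1}\bigr)\not\equiv0\pmod p.
\]
The left side is $\hom(\cG,\cK_1)-\hom(\cG,\cK_2)$, where $\cK_1,\cK_2$ are direct powers of $\cH^\const$ with distinguished vertices and at most $s=|H|^{p+2}$ elements. For such targets only partitions with at most $s$ classes contribute to the first formula in \eqref{eq:mobius}. By the second formula, some factor structure of $\cG$ with at most $s$ vertices is also a witness. Repeated distinguished vertices within either group can be dropped, so finitely many gadgets remain to be checked.
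\end{proof}

\section{Automorphisms of products of bipartite graphs}\label{sec:auto}

In this section bipartite graphs are connected, have at least one edge, and have fixed left and right sides, which all maps preserve. The vertices of $D\times D'$ are the pairs of vertices from the same side, and adjacency is coordinatewise. The product is connected, and its twin classes are the products of twin classes.

The following lemma is a variant of the splitting results in \cite[Section~4]{BK22}. We give a short proof from the Sabidussi--Vizing theorem \cite[Theorem~6.8]{HIK}. That theorem says that an automorphism of a Cartesian product of connected prime graphs has the form $(x_i)_i\mapsto(\varphi_i(x_{\pi(i)}))_i$, where $\pi$ is a permutation and the $\varphi_i$ are isomorphisms between factors.

\begin{lemma}\label{lem:swap}
Let $D_1,D_2$ be twin-free, and let $\sigma$ be an automorphism of $D_1\times D_1\times D_2$ that fixes all vertices $(u,u,v)$. Then there is a factorization $D_1\cong D_3\times D_4$ such that $\sigma$ exchanges the two $D_4$-coordinates and fixes the other coordinates.
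\end{lemma}

\begin{proof}
Let $P(D)$ be the set of maximal complete bipartite subgraphs of $D$ with both sides nonempty, ordered by inclusion of their left sides. Let $\Gamma(D)$ be its undirected covering graph. For a vertex $v$ let $\langle v\rangle\in P(D)$ be the member whose side opposite to $v$ is the neighbourhood $N(v)$.

Every member containing $v$ is comparable with $\langle v\rangle$, and adjacent vertices lie in a common member. So $\Gamma(D)$ is connected. If $D$ is twin-free, then $v\mapsto\langle v\rangle$ is injective on each side.

A complete bipartite subgraph of $D\times D'$ lies in the product of its projections, which is again complete bipartite. Hence
\[
P(D\times D')=P(D)\times P(D'),\qquad
\Gamma(D\times D')=\Gamma(D)\,\square\,\Gamma(D'),
\]
and $\langle(v,v')\rangle=(\langle v\rangle,\langle v'\rangle)$.

Thus $\sigma$ acts on $\Gamma(D_1)\,\square\,\Gamma(D_1)\,\square\,\Gamma(D_2)$. It fixes each $(Q,Q,Q')$. Indeed, the right side of this member is the set of common neighbours of the fixed vertices $(u,u,v)$ with $u,v$ in the left sides of $Q,Q'$.

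Factor $\Gamma(D_1)$ and $\Gamma(D_2)$ into primes. On the fixed triples $(Q,Q,Q')$ different prime factors vary independently. So each output coordinate of $\sigma$ is a copy, by the identity map, of the same prime factor of the input. Therefore $\Gamma(D_1)=\Gamma'\,\square\,\Gamma''$, where $\sigma$ exchanges the two copies of $\Gamma''$ and fixes the other coordinates.

Identify the vertices on each side of $D_1$ with their images in $\Gamma'\,\square\,\Gamma''$. Let $d(u,u')$ have the $\Gamma'$-coordinate of $u$ and the $\Gamma''$-coordinate of $u'$. Then $\sigma(u,u',v)=(d(u,u'),d(u',u),v)$. So both sides of $D_1$, and also its edge set, are closed under $d$. A set closed under $d$ is the product of its two projections. These projections are the sides and edge sets of $D_3$ and $D_4$.
\end{proof}

\section{Non-rectangular relations}\label{sec:hard}

\subsection{Thick Z-graphs}

As in \cite{BK22}, hardness comes from a thick Z-graph. Call a set of vertices of a bipartite graph \emph{closed} if it is an intersection of one or more neighbourhoods.

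\begin{lemma}\label{lem:Z}
A connected bipartite graph that is not complete bipartite has closed sets $X,Y$ on its two sides, and partitions $X=A\cup A'$, $Y=C\cup C'$ into nonempty sets, such that $x\in X$ and $y\in Y$ are adjacent exactly when $x\in A$ or $y\in C$.
\end{lemma}

\begin{proof}
The graph has an induced path $b,c,a,d$ with $a,b$ on the left. It lies in $N(c)\cup N(a)$. Choose closed sets $X,Y$ containing such a path with $|X|+|Y|$ minimal. By minimality, every such path in $X\cup Y$ satisfies $X\subseteq N(c)$ and $Y\subseteq N(a)$.

Let $A$ consist of the vertices of $X$ adjacent to all of $Y$, and let $C$ consist of the vertices of $Y$ adjacent to all of $X$. Then $a\in A$, $b\in A'$, $c\in C$, $d\in C'$. Suppose $x\in A'$ is adjacent to $y\in Y$, and pick $y'\in Y$ not adjacent to $x$. Then $x,y,a,y'$ is an induced path, so $y\in C$.
\end{proof}

\begin{lemma}\label{lem:Z-hard}
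Let $\cH$ be $p$-rigid, and let $X=A\cup A'$, $Y=C\cup C'$ be as in Lemma~\ref{lem:Z} for a component of a definable relation $R(x,y)$. Suppose there are definable $\mu,\nu$, supported in $X,Y$, with $\mu(A)\mu(A')\nu(C)\nu(C')\ne0$. Then $\#_p\CSP(\cH)$ is \modp-complete.
\end{lemma}

\begin{proof}
Given a bipartite graph with sides $V,W$, put $\mu$ on the vertices of $V$, $\nu$ on the vertices of $W$, and $R$ on the edges. The edge constraints say that the vertices with values in $A'$ or $C'$ form an independent set. So the total weight is $\mu(A)^{|V|}\nu(C)^{|W|}$ times the sum in Theorem~\ref{the:BIS}, with $\alpha=\mu(A')/\mu(A)$ and $\beta=\nu(C')/\nu(C)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:hard}]
Apply Lemma~\ref{lem:Z} to a definable relation that is not rectangular. Its closed sets are definable, so (S) supplies $\mu$ and $\nu$.
\end{proof}

\subsection{Relations with small twin classes}

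We follow the plan of \cite[Section~5.8]{BK22}, which is to apply M\"obius inversion to a square and to treat $p=2$ separately.

\begin{proof}[Proof of Proposition~\ref{pro:twins}]
Let $B$ be the given component, and take $X=A\cup A'$, $Y=C\cup C'$ from Lemma~\ref{lem:Z}. All these sets are unions of twin classes. The sets $X,Y$ and the relation $R\cap(X\times Y)$ are definable, so $\cH$ is not tame. By Lemma~\ref{lem:Z-hard} it suffices to find $\mu$ and $\nu$. We find $\mu$; the argument for $\nu$ is the same.

Let $D$ be the twin-free quotient of $B$. We regard bipartite graphs as structures with edges directed from left to right, and with unary \emph{labels} indexed by the vertices of $D$. In $B$ every vertex is labelled by its twin class. For a connected bipartite graph $G$ with at least one label and a left vertex $x$, put $\mu_G(a)=\hom((G,x),(B,a))$.

Suppose $\mu_G(A)\mu_G(A')\not\equiv0$. Then $x$ has no label. Requiring another vertex to lie in a twin class is the same as pinning it to one member of the class, up to a scalar factor. Replace the vertices of $G$ by variables or tuples of variables, and its edges by constraints $R$. Since $G$ is connected and has a pinned vertex, all values stay in $B$. Hence $\mu_G$ is definable, and its restriction to $X$ is the required $\mu$. It remains to find $G$.

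In $B\times B$ give the label $v$ to the class $v\times v$. Obtain $E$ from $B\times B$ by reducing the size of every twin class to its residue in $\{1,\dots,p-1\}$. Let $S$ be the part of $E$ over $A\times A'$. Then
\begin{equation}\label{eq:square}
\mu_G(A)\mu_G(A')\equiv\sum_{v\in S}\hom((G,x),(E,v))\pmod p,
\end{equation}
because both sides are sums, over the same homomorphisms to $D\times D$, of products of class sizes.

\claim{1} An automorphism of $E$ that maps some vertex of $S$ into $S$ maps $S$ onto $S$.

\smallskip
The automorphism induces an automorphism of $D\times D$ that fixes every $(v,v)$. So it preserves $X\times X$ and $Y\times Y$, which are intersections of neighbourhoods of such vertices. The vertices of $A\times A$, $A\times A'$, $A'\times A$, $A'\times A'$ have the four distinct neighbourhoods $Y\times Y$, $Y\times C$, $C\times Y$, $C\times C$ in $Y\times Y$. Hence these four sets are permuted, which proves the claim.

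\smallskip\noindent{\sc Case 1.} $p>2$.

By Lemma~\ref{lem:swap}, with $D_2$ a single edge, $\Aut(E)$ induces a $2$-group on $D\times D$. The kernel of this action is a product of symmetric groups of degree less than $p$. So $|\Aut(E)|$ is prime to $p$. By Claim~1 the isomorphism classes of the structures $(E,v)$, $v\in S$, are the orbits of the stabilizer of $S$. Their sizes are therefore prime to $p$.

Lemma~\ref{lem:lovasz} gives a factor structure $(G,x)$ of some $(E,v)$ for which the sum in \eqref{eq:square} is nonzero. It is connected and has a label. It is bipartite because it maps to $E$.

\smallskip\noindent{\sc Case 2.} $p=2$.

Now $E=D\times D$. For a factorization $D\cong D_1\times D_2$, let $E'\cong D_1\times D_1\times D_2$ be the subgraph of $E$ on the pairs with equal $D_2$-coordinates, and let $S'=S\cap E'$. Consider the factorizations for which $S'\ne\emptyset$ and \eqref{eq:square} holds for all $G$ with $E',S'$ in place of $E,S$. The one where $D_2$ is an edge qualifies. Choose one with $D_1$ as small as possible.

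By Lemma~\ref{lem:swap} every automorphism $\sigma$ of $E'$ exchanges the $D_4$-coordinates for some $D_1\cong D_3\times D_4$. So it extends to $E$, and Claim~1 holds for $E',S'$.

Suppose $\sigma\ne1$ preserves $S'$. The homomorphisms not fixed by $\sigma$ cancel in pairs. So \eqref{eq:square} holds for the fixed subgraph of $\sigma$, which corresponds to the factorization $D_3\times(D_4\times D_2)$. This subgraph meets $S$. To see this, let $((a_3,a_4,c),(b_3,b_4,c))\in S'$. Applying $\sigma$ shows that $(b_3,a_4,c)\in A'$, so $((a_3,a_4,c),(b_3,a_4,c))$ is a fixed vertex in $S$. This contradicts the choice of $D_1$.

Hence the structures $(E',v)$, $v\in S'$, are pairwise non-isomorphic and have no nontrivial automorphisms. Lemma~\ref{lem:lovasz} again gives $G$.
\end{proof}

\subsection{Structures of small degree}

A quantifier can be replaced by a sum when it has fewer than $p$ witnesses. Zhou \cite[Section~6.1]{Zhou} uses this for domains of size less than $p$, in an algorithm for complex Holant problems. We apply it along a traversal that starts at the pins.

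\begin{proof}[Proof of Proposition~\ref{pro:degree}]
Let $\cG$ be a gadget. List its vertices as $z_1,\dots,z_n$ so that each is pinned or shares a tuple with an earlier one. In $\Sol(\cG)$ the variable $z_j$ takes fewer than $p$ values once $z_1,\dots,z_{j-1}$ are fixed.

Let $Q(u,z)$ be a definable relation that implies $z\in\Sol(\cG)$, and let $Q_j$ be its projection onto $u,z_1,\dots,z_j$. The function $c_j=\sum_{z_j}Q_j$ takes values in $\{1,\dots,p-1\}$ on $Q_{j-1}$ and vanishes elsewhere. By downward induction all $Q_j$ are definable. So is $w_j=Q\prod_{i>j}c_i^{-1}$, and
\begin{equation}\label{eq:weights}
\sum_{z_{j+1},\dots,z_n}w_j=Q_j.
\end{equation}

For (P), let $\cG$ define $R(x,y)$. Let $Q(u,z)$ say that $z\in\Sol(\cG)$ and that the distinguished entries of $z$ form a tuple of $R$ with first part $u$. Then $Q_0$ is the projection of $R$.

For (S), let $\cG$ define $U=A\cup A'$. Let $Q$ be the set of $z\in\Sol(\cG)$ whose distinguished entries form a tuple of $U$. Take a longest prefix, say of length $j-1$, that has extensions in $Q$ over both $A$ and $A'$. It extends by fewer than $p$ values of $z_j$. Each of them leads only to $A$ or only to $A'$, and both kinds occur. Pin this prefix in $w_j$ and sum out the vertices that are not distinguished. By \eqref{eq:weights}, the resulting $\mu(A)$ and $\mu(A')$ are the numbers of values of the two kinds. Both are nonzero modulo $p$.
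\end{proof}

\begin{example}\label{exa:breadth-p}
Let $\cH$ have the relation $R=\{(a,c),(a,d),(b_1,c),\dots,(b_p,c)\}$ and all constant relations. It has breadth $p$, is $p$-rigid, and is not $p$-tame. The homomorphisms that send a given unpinned vertex to some $b_i$ come in groups of $p$. So we may send every unpinned vertex with an outgoing edge to $a$, after which the remaining vertices are independent. Thus $\#_p\CSP(\cH)$ is solvable in polynomial time.
\end{example}

\section{Expanding tame structures}\label{sec:expand}

Throughout this section $\cH$ is $p$-tame. We derive the analogues of the Mal'tsev and Type Partition conditions of Cai and Chen \cite{CC}. Over the complex numbers, Liu and Meng \cite{LM} derive these conditions from Block Orthogonality. We have only the rectangularity of supports to start from.

\subsection{A Mal'tsev operation}

The following is the usual indicator argument; compare \cite{DR}.

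\begin{lemma}\label{lem:maltsev}
If (P) holds, then some Mal'tsev operation $m$ on $H$ preserves all definable relations.
\end{lemma}

\begin{proof}
Let $\Omega\subseteq H^3$ consist of the triples whose entries lie in a common definable unary relation. The three projections $\pi_i\colon\Omega\to H$ lie in a definable subset of $H^\Omega$, namely a product of unary relations. Let $T$ be the smallest such subset.

Let $s,t,u$ be tuples of a definable relation $R$. By (P) every $(s_i,t_i,u_i)$ is in $\Omega$. The maps $g\in T$ with $g(s,t,u)\in R$ form a definable set containing the $\pi_i$. So every $g\in T$ preserves $R$.

Associate with $g\in T$ the two tuples $(g(a,b,b))_{a,b}$ and $(g(a,a,b))_{a,b}$, indexed by the pairs with $(a,a,b)\in\Omega$. By (P) this gives a definable relation. Write $\mathbf a=(a)_{a,b}$ and $\mathbf b=(b)_{a,b}$. The projections contribute $(\mathbf a,\mathbf a)$, $(\mathbf b,\mathbf a)$ and $(\mathbf b,\mathbf b)$. By rectangularity some $g$ contributes $(\mathbf a,\mathbf b)$. Extend this $g$ to a Mal'tsev operation on $H$.
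\end{proof}

\subsection{Expanding by proportionality of rows}

\begin{lemma}\label{lem:path}
Let $U$ be a definable relation, $\kappa\colon U\to K$ a map, and $T$ an invertible $K\times K$ matrix over $\F_p$ such that $T(\kappa(u),\kappa(u'))$ is definable on $U\times U$. Suppose some definable $\mu$ has a nonzero sum on every set $\kappa^{-1}(k)$. Then the relation $\kappa(u)=\kappa(u')$ is definable.
\end{lemma}

\begin{proof}
Let $W$ be the diagonal matrix of these sums, and choose $j\ge0$ with $(TW)^{j+1}=I$. A path with $T$ on its $j+1$ edges and $\mu$ on its inner vertices expresses $(TW)^jT=W^{-1}$. Take the support.
\end{proof}

\begin{proposition}\label{pro:rows}
Suppose (S) holds, and let $f(x,y)$ be definable with support $X\times Y$. Then the relation
\[
\{(x,x')\in X^2\mid f(x,\cdot)\text{ and }f(x',\cdot)\text{ are proportional}\}
\]
is definable.
\end{proposition}

\begin{proof}
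Fix $x_0\in X$ and $y_0\in Y$, and put
\[
M(x,y)=\frac{f(x,y)f(x_0,y_0)}{f(x,y_0)f(x_0,y)}.
\]
Rows of $f$ are proportional exactly when the rows of $M$ are equal. Let the \emph{row group} $A$ be the group generated by the rows of $M$ under pointwise multiplication. We write it additively. Its exponent divides $p-1$, so Fourier inversion on $A$ works over $\F_p$.

Let $a(x)\in A$ be the row of $x$, and let $b(y)$ be the character of $A$ given by evaluation at $y$. Then $M(x,y)=\langle a(x),b(y)\rangle$, and the $b(y)$ generate the character group $\widehat A$.

We use induction on $|A|$. The case $|A|=1$ is trivial, so let $|A|>1$. We may assume that $a$ and $b$ are onto. To achieve this, replace $M$ by $\prod_{i,j\le n}M(x_i,y_j)$ for a large $n$. The row group does not change, and the original relation is recovered by substituting $x_0$ for the extra variables.

Call a subgroup $C\le A$ \emph{visible} if the relation $a(x)-a(x')\in C$ is definable. We must show that the zero subgroup is visible.

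It suffices to find some proper visible subgroup $C$. Indeed, the function $M(x,y)/M(x',y)$, restricted to the pairs with $a(x)-a(x')\in C$, has row group $C$. By induction we can define the set of pairs whose row is proportional to that of $(x_0,x_0)$. This is the relation $a(x)=a(x')$.

So suppose, for a contradiction, that no proper subgroup is visible.

\claim{1} The exponent of $A$ is a prime $\ell$.

\smallskip
Let the prime $\ell$ divide $|A|$. The entrywise power $M^\ell$ has the smaller row group $\ell A$. By induction $\{\alpha\mid\ell\alpha=0\}$ is visible, so it equals $A$.

\smallskip
Let $\cU$ be the set of functions
\begin{equation}\label{eq:fourier}
\varphi(\alpha)=\sum_{y_1,\dots,y_k\in Y}\nu(y_1,\dots,y_k)\,\langle\alpha,b(y_1)\cdots b(y_k)\rangle,
\end{equation}
where $k\ge1$ and $\nu$ is definable. It is closed under products and scalar multiples. It is closed under translations, since we can multiply $\nu$ by $\prod_jM(x,y_j)$ for a fixed $x$. For $\varphi\in\cU$ and integers $n_i$, the function $\varphi(\sum_in_ia(x_i))$ of $x_1,x_2,\ldots\in X$ is definable.

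\claim{2} Nonzero members of $\cU$ have no zeros, and some member is not a scalar multiple of a character.

\smallskip
After a translation, a nonzero $\varphi$ has $\varphi(0)\ne0$. The relation $\varphi(a(x)-a(x'))\ne0$ is then reflexive and rectangular, so it is an equivalence relation. Hence $\supp\,\varphi$ is a visible subgroup and equals $A$.

For the second statement apply (S) to the partition of $Y$ into $b^{-1}(1)$ and its complement. This gives $\varphi\in\cU$ with at least two nonzero Fourier coefficients.

\claim{3} If $\varphi\in\cU$ and $\varphi(0)=1$, then the order of $\varphi$ under pointwise multiplication is a power of $\ell$.

\smallskip
The argument resembles computing a conjunction with two different moduli \cite{BST}. If the claim fails, some power of $\varphi$ has the form $\omega^{u(\alpha)}$, where $\omega\in\F_p^*$ has prime order $r\ne\ell$ and $u\colon A\to\F_r$ is not constant. Let $V$ be the $\F_r$-span of the functions
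\[
(\alpha,\alpha')\mapsto u(i\alpha+j\alpha'+\gamma),\qquad i,j\in\mathbb Z,\ \gamma\in A.
\]
For $v\in V$ the function $\omega^{v(a(x_1)-a(x_2),\,a(x_3)-a(x_4))}$ is definable.

Over the algebraic closure of $\F_r$, the span of the translates of $u$ contains a nontrivial character $\chi$. So the span of $V$ over that field contains every $\chi(\alpha)^i\chi(\alpha')^j$. It therefore contains the indicator of $C\times C$, where $C=\ker\chi$. This indicator has values in $\F_r$, so it lies in $V$.

Apply Lemma~\ref{lem:path} with $U=X^2$, with $\kappa(x_1,x_2)$ the truth value of $a(x_1)-a(x_2)\in C$, with $T=\left(\begin{smallmatrix}1&1\\1&\omega\end{smallmatrix}\right)$, and with $\mu$ from (S). Substituting $(x_0,x_0)$ for one argument shows that $C$ is visible, a contradiction.

\claim{4} There is a nondegenerate symmetric bicharacter $\beta$ of $A$ such that $\beta(a(x),a(x'))$ is definable. There is also a definable $\nu$ on some $Y^k$ with a nonzero sum on the preimage of every character under $(y_j)_j\mapsto\prod_jb(y_j)$.

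\smallskip
By Claim~2 take $\varphi\in\cU$ with $\varphi(0)=1$ that is not a character. Its differences $\partial_\gamma\varphi(\alpha)=\varphi(\alpha+\gamma)/\varphi(\alpha)$, and all iterated differences, lie in $\cU$. By Claim~3 they lie in an abelian $\ell$-group of functions, on which the $\ell$-group $A$ acts by translations. Such an action is nilpotent, so all differences of sufficiently high order equal~$1$. Some second difference is not $1$, because $\varphi$ is not a character.

Hence some iterated difference $Q$ of $\varphi$, possibly $\varphi$ itself, has trivial third differences and a nontrivial second difference. Then
\[
\beta(\alpha,\gamma)=\frac{Q(\alpha+\gamma)Q(0)}{Q(\alpha)Q(\gamma)}
\]
is a nontrivial symmetric bicharacter. The definable function $\beta(a(x),a(x'))$ has row group $A/C$, where $C\ne A$ is the radical of $\beta$. If $C\ne0$, then $C$ is visible by induction. So $\beta$ is nondegenerate.

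The displayed formula says that $Q\cdot\beta(\cdot,\gamma)$ is a scalar multiple of a translate of $Q$. So the Fourier support of $Q$ is invariant under multiplication by every character, and it is all of $\widehat A$. The function $\nu$ that represents $Q$ in \eqref{eq:fourier} is as required. This proves the claim.

\smallskip
The matrix $\beta(a(x),a(x'))$ satisfies all our assumptions on $M$, with the same $X$, $A$ and $a$, and with $Y=X$. Apply Claim~4 to it. We obtain a definable function on some $X^k$ with a nonzero sum on the preimage of every element of $A$ under $\kappa(x_1,\dots,x_k)=\sum_ia(x_i)$. The matrix $T=\beta$ is a character table, so it is invertible over $\F_p$. By Lemma~\ref{lem:path} the kernel of $\kappa$ is definable. Substituting $x_0$ for the extra variables shows that the zero subgroup is visible, a contradiction.
\end{proof}

\begin{corollary}\label{cor:cube}
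Suppose (S) holds and a Mal'tsev operation $m$ preserves all definable relations. Let $X\times Y$ be a block of the support of a definable $f$, and let $x,x'\in X$. Then the rows $f(m(x,x',x),\cdot)f(x',\cdot)$ and $f(x,\cdot)^2$ are proportional.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{pro:rows} to $f(x_1,y)f(x_2,y)$ on $X^2\times Y$. The resulting relation contains $(x,x';x,x')$, $(x',x';x',x')$ and $(x,x';x',x)$. Applying $m$ gives $(m(x,x',x),x';x,x)$.
\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Frames}

Let a Mal'tsev operation $m$ preserve $R\subseteq H^n$. A triple $(i,a,b)$ is a \emph{fork} of $R$ if two tuples of $R$, possibly equal, agree before position $i$ and have $a$ and $b$ there. A \emph{frame} is a subset of $R$ made up of one such pair for each fork. We use three facts from \cite{BD}; see also \cite{DR}.
\begin{itemize}
\item A frame generates $R$ under $m$.
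\item From a frame and a prefix one can compute, in polynomial time, a frame for the tuples of $R$ with that prefix. In particular one can test membership in $R$.
\item For a CSP instance over a fixed finite set of relations preserved by $m$, one can compute a frame of the solution set in polynomial time.
\end{itemize}
A \emph{query} to a relation specifies a prefix, possibly empty, a position $i$ and a value $a$. It asks for a tuple of the relation with this prefix and with $a$ at position $i$, if there is one.

\begin{lemma}\label{lem:frames}
Let $m$ preserve $R$.
\begin{itemize}
\item[(1)] A frame of $R$ can be computed from polynomially many queries to $R$.
\item[(2)] Let $\tau$ be a polynomial time computable map from $R$ to a set of bounded size, and suppose $m$ preserves its kernel. Given a frame of $R$, queries to each class of $\tau$ can be answered in polynomial time.
\end{itemize}
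\end{lemma}

\begin{proof}
(1) For each $i,a$ find $s\in R$ with $s_i=a$. For each $b$ then look for a tuple that starts with $s_1,\dots,s_{i-1},b$. If $s',t'$ witness the fork $(i,a,b)$, then $m(s,s',t')$ is such a tuple.

(2) Compute a frame for the tuples with the given prefix. The pair $(s_i,\tau(s))$ for $s=m(t,t',t'')$ is determined by the pairs for $t,t',t''$. So we can close the frame under $m$, keeping only one tuple for each pair. This finds all the pairs that occur.
\end{proof}

\subsection{Eliminating variables}

Modulo $p$ we use the elimination scheme of Cai and Chen \cite{CC}. A correction at each step then handles higher powers of $p$.

\begin{proof}[Proof of Proposition~\ref{pro:easy}]
Let $m$ be given by Lemma~\ref{lem:maltsev}. We may assume that the input is connected. Trying every value for one vertex, we may also assume that it is a gadget $\cG$.

Traverse $\cG$ from the pinned vertex. Using (P), assign to each vertex a definable unary relation that contains all its possible values. Restricting a constraint to these unary relations makes it definable and does not change the solutions. So we can compute a frame of $\Sol(\cG)$.

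For $c\in\F_p$ let $\widetilde c=c^{p^{k-1}}$ modulo $p^k$. This lift is well defined and multiplicative, fixes $0$ and $1$, and is compatible with reduction from $k$ to $k-1$. It now suffices to solve the following task. We are given a definable $f$ on $H^n$, by a frame of its support and a polynomial time evaluation procedure, and must compute $\sum_x\widetilde f(x)$ modulo $p^k$.

Let $f_t\colon H^t\to\F_p$ be obtained by summing out the last $n-t$ variables. For $t=n,\dots,1$ we pass from a frame of $\supp f_t$ and an evaluation procedure for $f_t$ to the same data for $f_{t-1}$.

Split off the last coordinate of $\supp f_t$. There are at most $|H|$ blocks $X\times Y$. For each block fix $a\in Y$. Since $X=\{x\mid f_t(x,a)\ne0\}$, Lemma~\ref{lem:frames} gives a frame of $X$. On $X$ define
\[
\tau(x)=f_t(x,\cdot)/f_t(x,a)\in\F_p^H.
\]
By Proposition~\ref{pro:rows} the kernel of $\tau$ and its classes $X_v=\tau^{-1}(v)$ are definable. So $m$ preserves them, and Lemma~\ref{lem:frames} gives frames of the classes. Write $a_v$ for the element $a$ chosen for the block of $v$. Then
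\begin{equation}\label{eq:step}
f_{t-1}(x)=f_t(x,a_v)\sum_{b\in H}v(b)\qquad\text{for }x\in X_v,
\end{equation}
and $f_{t-1}$ vanishes outside the classes.

Thus one evaluation of $f_{t-1}$ takes boundedly many membership tests and at most one evaluation of $f_t$. All evaluation procedures therefore run in polynomial time. The relation $\supp f_{t-1}$ is definable, and it is the union of the $X_v$ with $\sum_bv(b)\ne0$. We can answer queries to it class by class, and so compute its frame. The last step gives $f_0$, which solves the task for $k=1$.

For $k>1$ put
\[
e_v=\sum_b\widetilde{v(b)}-\widetilde{\textstyle\sum_bv(b)}.
\]
This number is divisible by $p$. By \eqref{eq:step} and multiplicativity of the lift,
\[
\sum_{x\in H^t}\widetilde f_t(x)-\sum_{x\in H^{t-1}}\widetilde f_{t-1}(x)
\equiv\sum_ve_v\sum_{x\in X_v}\widetilde f_t(x,a_v)\pmod{p^k}.
\]
The inner sums are needed only modulo $p^{k-1}$. Each is an instance of our task, for the restriction of $f_t(\cdot,a_v)$ to $X_v$. Adding over $t$ reduces the task for $k$ to $O(n)$ tasks for $k-1$.
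\end{proof}

Under the hypotheses of Lemma~\ref{lem:maltsev}, the support of every \emph{integer} function $f_\cG$ is preserved by $m$, since it is a projection of $\Sol(\cG)$. So it is rectangular. Following \cite{DR}, call $\cH$ \emph{balanced} if every $f_\cG$ has rank one over $\mathbb Q$ on every block, for every split of its variables.

\begin{lemma}\label{lem:exact}
If $\cH$ is $p$-tame, satisfies (P), and is balanced, then $\#\CSP(\cH)$ is solvable in polynomial time.
\end{lemma}

\begin{proof}
Run the same elimination over $\mathbb Q$, starting from $\Sol(\cG)$. Every block is now a single class of $\tau$. The values of the $f_t$ are integers at most $|H|^n$, and the entries of the vectors $v$ are ratios of such integers.
\end{proof}

\section{Large primes}\label{sec:large}

Dyer and Richerby \cite{DR} test balance by an automorphism of a sixth power. We obtain a similar automorphism from an identity that is known only modulo $p$.

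\begin{proof}[Proof of Theorem~\ref{the:large}]
We may assume $\cH=\cH^{*p}$. Put $b=b(\cH)$. By Theorem~\ref{the:main} it suffices to show that exact counting is easy if $\cH$ is $p$-tame. In that case \eqref{eq:degree} holds, and so do (S) and (P). Let $m$ be given by Lemma~\ref{lem:maltsev}. By Lemma~\ref{lem:exact} we only need to prove that $\cH$ is balanced.

Let $X\times Y$ be a block of an integer function $f=f_\cG$, and let $y,y'\in Y$. Choose $x\in X$ that maximizes the positive ratio $r(x)=f(x,y)/f(x,y')$. Let $x'\in X$ be arbitrary, and put $u=m(x,x',x)\in X$.

\claim{1} Every definable $g$ of the same arity as $f$ satisfies
\begin{equation}\label{eq:six}
g(x,y)^3g(x,y')g(x',y')g(u,y')=g(x,y)g(x,y')^3g(x',y)g(u,y).
\end{equation}

Both sides vanish if $g(x,y)g(x,y')=0$. Otherwise $x,y,y'$ lie in one block of $\supp g$. If $x'$ is not in this block, both sides vanish again. If it is, then \eqref{eq:six} follows from Corollary~\ref{cor:cube}.

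\claim{2} The function $f$ satisfies \eqref{eq:six} over the integers.

\smallskip
Let $\cK$ be the union of those components of $(\cH^\const)^6$ that contain a vertex $(a,\dots,a)$. Its non-unary relations have degree at most $b^6<p$. An automorphism of order $p$ that fixes a vertex $c$ permutes each set $\{t_j\mid t\in R^\cK,\ t_i=c\}$, and so fixes this set pointwise. Every automorphism fixes the vertices $(a,\dots,a)$. Hence $\cK$ is $p$-rigid.

For $g=f_{\cG'}$, the two sides of \eqref{eq:six} count homomorphisms from $\cG'$ to $(\cH^\const)^6$ with two distinguished tuples $\mathbf c,\mathbf c'$, which do not depend on $\cG'$. The image of a gadget lies in $\cK$. Both counts are positive for $\cG'=\cG$, so $\mathbf c$ and $\mathbf c'$ lie in $\cK$.

All factor structures of $(\cK,\mathbf c)$ and $(\cK,\mathbf c')$ are gadgets. If these two structures were not isomorphic, Lemma~\ref{lem:lovasz} would contradict Claim~1. So they are isomorphic, and the two counts are equal as integers.

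\smallskip
By Claim~2, $r(x)^2=r(x')r(u)\le r(x')r(x)$. So $r(x')=r(x)$, and $f$ has rank one on the block. This proves the first part of the theorem.

For the second part let $a=\lceil\sqrt p\rceil$, so that $1\le a^2-p\le2a-2$. Let $H$ be the union of four disjoint sets $H_{ij}$, $i,j\in\{0,1\}$, whose sizes form the matrix
\[
N=\begin{pmatrix}a&1\\a^2-p&a\end{pmatrix}.
\]
The relations of $\cH$ are the equivalence relations ``same $i$'' and ``same $j$'', and all constant relations. Then $\cH$ is $p$-rigid and $b(\cH)\le3a-2<3\sqrt p+1$.

To count homomorphisms, label each component of the first relation of the input by some $i$, and each component of the second by some $j$. An unpinned vertex contributes $N_{ij}$, and a pinned vertex fixes its two labels. As $\det N=p$, the matrix $N$ has rank one modulo $p$. So the sum over all labellings factors and is easy to compute. Over the integers the problem includes the partition function of the positive rank-two matrix $N$ on bipartite graphs, which is \#P-hard \cite{BG}.
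\end{proof}

\section{Conservative structures}\label{sec:lists}

Let $\cH$ be conservative. It has no nontrivial automorphisms. Adding the full binary relation changes neither its complexity nor its polymorphisms, so we assume that this relation is present. Then any structure with distinguished vertices becomes a gadget when it is joined to a new pinned vertex. In particular, all relations of $\cH$ are definable.

Property (S) holds. Indeed, choose $a\in A$ and $a'\in A'$ at minimum Hamming distance. Then $U\cap\prod_i\{a_i,a'_i\}=\{a,a'\}$, and this set serves as $\mu$.

For a rectangular relation $R(x,z)$, with $z$ a single variable, call the nonempty sets $R(x,\cdot)$ its \emph{fibres}. They are equal or disjoint. Restricting $z$ to a set with one element in each fibre and summing over $z$ gives the projection. So (P) holds whenever $\cH$ is $p$-tame.

Every polymorphism of $\cH$ returns one of its arguments. If $m$ is a Mal'tsev operation with this property, then
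\[
m\bigl(z,\ m(y,m(x,z,y),x),\ m(x,z,y)\bigr)
\]
is a minority operation \cite{Car}. So we always take $m$ to be a minority operation. It then maps any three corners of a \emph{square} $\{x,x'\}\times\{y,y'\}$ to the fourth.

\subsection{Primes greater than five}

\begin{lemma}\label{lem:seven}
If $\cH$ is $p$-tame for some $p\ge7$, then $\cH$ is balanced.
\end{lemma}

\begin{proof}
Let $m$ be a minority operation that preserves all definable relations. By Corollary~\ref{cor:cube}, any two rows in a block of a definable function have proportional squares. Since $16\not\equiv1\pmod p$, no definable function has the submatrix $\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

Let $Q(x,y,z_1,\dots,z_s)$ be a definable relation, and let $\{x_0,x_1\}\times\{y_0,y_1\}$ be a square on which the integers $N_{ij}=|Q(x_i,y_j,\cdot)|$ are positive. We show by induction on $s$ that $N$ has rank one over $\mathbb Q$. Applied to $\Sol(\cG)$, this proves the lemma. The case $s=0$ is trivial.

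Consider the fibres of $Q$ in the variable $z_s$. For a fibre $U$, let $N^U_{ij}$ count the tuples $(x_i,y_j,z_1,\dots,z_{s-1})$ whose fibre is $U$. We ignore the fibres with $N^U=0$. Then $N=\sum_U|U|N^U$. Restricting $z_s$ to a union of fibres and projecting it away shows, by induction, that
\begin{equation}\label{eq:subsums}
\text{every sum of distinct $N^U$ with four positive entries has rank one.}
\end{equation}

Let $T$ be the projection of $Q$ onto $x,y,z_s$. For $c\in U$, we have $N^U_{ij}>0$ exactly when $(x_i,y_j,c)\in T$. As $T$ is rectangular, the supports of the $N^U$ partition the square. Apply $m$ to tuples of $T$ over three corners. The last entry of the result is one of the three last entries, so the fourth corner shares a part with one of the other three. Thus no part is a singleton, and three cases remain.

If there is one part, then by \eqref{eq:subsums} any two of the $N^U$ have the same row space or the same column space. Two equivalence relations cover all pairs only if one of them does. So all $N^U$ share a row space or a column space, and $N$ has rank one.

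If the parts are the two rows, apply \eqref{eq:subsums} to one fibre from each row. All nonzero rows of all $N^U$ are then proportional, so $N$ has rank one. Columns are treated in the same way.

Finally, let the parts be the two diagonals. Suppose some fibre has two elements. Restrict $z_s$ in $T$ to these two elements and one element over the other diagonal. Summing over $z_s$ gives the forbidden submatrix. So all fibres are singletons, and $N=\sum_UN^U$ has rank one by \eqref{eq:subsums}.
\end{proof}

\subsection{The primes two, three and five}

What distinguishes these primes is that $c^4=1$ for all $c\in\F_p^*$.

\begin{lemma}\label{lem:five}
If $\cH$ has a Mal'tsev polymorphism and $p\in\{2,3,5\}$, then $\cH$ is $p$-tame.
\end{lemma}

\begin{proof}
Let $m$ be a minority polymorphism, and let $m$ preserve a relation $R$. Call a map $h$ on $R$ \emph{good} if $h(m(s,t,u))$ is determined by $h(s),h(t),h(u)$ and equals one of them. Then $m$ induces a minority operation on the values of $h$.

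Call a function $f$ \emph{admissible} if $m$ preserves its support $R$, and $f=\prod_j\varphi_j\circ h_j$ on $R$, where the $h_j$ are good and the $\varphi_j$ take values in $\F_p^*$. Every relation preserved by $m$ is admissible. So it suffices to show that summing out one variable preserves admissibility.

Let $f(x,z)$ be admissible with support $R$, and let $U(x)$ be the fibre of $x$. Choose one element in each fibre, and let $z_x$ be the element chosen in $U(x)$. Since $m$ returns one of its arguments, the map $x\mapsto(x,z_x)$ commutes with $m$. So the maps $x\mapsto h_j(x,z_x)$ are good on the projection of $R$. Put $\tau(x)=f(x,\cdot)/f(x,z_x)$. Then
\[
\sum_zf(x,z)=f(x,z_x)\sum_z\tau(x)(z).
\]
Any union of classes of a good map is preserved by $m$. So it remains to show that $\tau$ is good.

On a square contained in $R$, the value of a good map at each corner equals its value at another corner. So the map depends only on the row, or only on the column, or it is \emph{crossed}, that is, constant on each diagonal with two different values. In the first two cases $\varphi_j\circ h_j$ has rank one on the square.

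Let $x^*=m(x_1,x_2,x_3)$ and $z_k=z_{x_k}$. Note that $\tau(x_k)$ determines $U(x_k)$.

\smallskip\noindent{\sc Case 1.} The fibres $U(x_k)$ are not all equal.

Then $m(z_1,z_2,z_3)=z_i$ for an index $i$ such that $U(x_i)$ differs from the other two fibres. This index depends only on the fibres, and $U(x^*)=U(x_i)$. We show that $\tau(x^*)=\tau(x_i)$.

Otherwise some $h=h_j$ is crossed on $\{x_i,x^*\}\times\{z,z'\}$ for some $z,z'\in U(x_i)$. Put $b=h(x_i,z)$ and $b'=h(x_i,z')=h(x^*,z)$. Apply $m$ to $(x_i,z)$ in position $i$ and to $(x_k,z_k)$ in the other positions. The last entry of the result lies in $U(x^*)$, so the result is $(x^*,z)$. Hence $h(x_k,z_k)=b'$ for some $k\ne i$. In the same way
\[
m\bigl((x_i,z),(x_i,z'),(x_k,z_k)\bigr)=(x_k,z_k).
\]
The value of $h$ on the left is the minority of $b,b',b'$, which is $b\ne b'$. This is a contradiction.

\smallskip\noindent{\sc Case 2.} All $x_k$ lie in one block $X\times U$.

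Let $J$ be the set of indices $j$ such that $h_j$ is crossed on some square of this block. For $j\notin J$ the factor $\varphi_j\circ h_j$ has rank one on the block. If $J=\emptyset$, then $\tau$ is constant on $X$ and we are done.

Let $h_j$ be crossed on $\{x,x'\}\times\{z,z'\}$ with values $b,b'$. Every square that contains $(x,z)$ and $(x,z')$ has only these two values. The same holds for every square that contains $(x,z)$ and $(x',z)$. So $h_j$ has only the values $b,b'$ on the column $z$ and the row $x$. Identify these values with $\mathbb Z_2$. Applying $m$ gives
\[
h_j(x'',z'')=h_j(x'',z)+h_j(x,z)+h_j(x,z'')
\]
throughout the block. So $h_j(x'',z'')=\alpha_j(x'')+\beta_j(z'')$, where $\alpha_j$ and $\beta_j$ turn $m$ into the sum of three elements of $\mathbb Z_2$. The map $\beta_j$ is not constant, and we normalize it to vanish at the chosen element of $U$.

All the $\beta_j$, $j\in J$, equal one map $\beta$. Otherwise some pair $(\beta_j,\beta_k)$ would take three values in $\mathbb Z_2^2$. Then $m$ would send three preimages to a preimage of the fourth value, although $m$ returns one of its arguments.

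Put $c_j=\varphi_j(1)/\varphi_j(0)$, so that $c_j^2=\pm1$. For some function $v$ on $U$ and all $x\in X$,
\[
\tau(x)(z)=v(z)\,\varepsilon(x)^{\beta(z)},\qquad
\varepsilon(x)=\prod_{j\in J}(c_j^2)^{\alpha_j(x)}\in\{1,-1\}.
\]
So $\tau$ and $\varepsilon$ determine each other on $X$. Finally, $\varepsilon(x^*)=\varepsilon(x_1)\varepsilon(x_2)\varepsilon(x_3)$, and this product equals one of its factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:lists}]
Case (1) is clear. Case (2) follows from Lemma~\ref{lem:five}, Proposition~\ref{pro:easy} and the Chinese remainder theorem.

Suppose neither case holds. If $\cH$ has no Mal'tsev polymorphism, then by Lemma~\ref{lem:maltsev} it is not $p$-tame for any $p$. Otherwise $q$ has a prime factor $p\ge7$, and $\cH$ is not $p$-tame by Lemmas~\ref{lem:seven} and~\ref{lem:exact}. In both cases Proposition~\ref{pro:hard} gives hardness.

For the last statement take $H=\{0,1,1'\}$, with all unary relations and the ternary relation ``the number of nonzero entries is even''. The minority operation that returns $0$ on three distinct arguments is a polymorphism. Summing out the third variable, with the first two restricted to $\{0,1\}$, gives the positive rank-two matrix $\left(\begin{smallmatrix}1&2\\2&1\end{smallmatrix}\right)$. So exact counting is \#P-complete \cite{BG}.
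\end{proof}

\end{document}
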